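\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ccal{{\mathcal C}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\def\Tcal{{\mathcal T}}
\def\Vcal{{\mathcal V}}
\def\Xcal{{\mathcal X}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}

\begin{document}

\title{On the canonical map of Schoen surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Mendes Lopes and Roulleau proved that the canonical map of a general
Schoen surface is a double cover of a complete intersection of type $(2,4)$ in
$\PP^4$, branched at an even set of $40$ nodes. We give a short proof, which also
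establishes the existence of these surfaces. It rests on a sign computation: the
natural involution of Schoen's reducible surface acts as $+1$ on first order
deformations and as $-1$ on the obstruction space.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth curve of genus $2$. It lies in its Jacobian as a theta divisor
and in $C\times C$ as the diagonal, and the two normal bundles are dual to each
other. Gluing along $C$ produces a normal crossing surface
\[
V=J(C)\cup_C (C\times C).
\]
Schoen \cite{Schoen} showed, by means of Bloch's semiregularity and of deformations
of $J(C)\times J(C)$, that $V$ can be smoothed. The resulting \emph{Schoen surfaces}
are of general type, have $p_g=5$, $q=4$, $K^2=16$, and depend on four moduli. Their
canonical map was determined by Ciliberto, Mendes Lopes and Roulleau \cite{CMR}, and
our purpose is to give a simpler proof of their result.

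\begin{mainthm}[Theorem \ref{thm:canonical}]
For a general Schoen surface $S$, the system $|K_S|$ defines a finite morphism of
degree $2$ onto a complete intersection $Y$ of a quadric and a quartic in $\PP^4$.
The surface $Y$ is canonically embedded, with $p_g=5$, $\chi=6$, $K^2=8$. Its
singularities form an even set of $40$ nodes, and $S\to Y$ is branched exactly at
these points.
\end{mainthm}

Thus $S$ belongs to the rarer of the two cases in Beauville's dichotomy for
non-birational canonical maps \cite[Th.~3.1]{Beauville1}.

Earlier arguments construct $Y$ first and then recover $S$. In \cite{CMR} a quotient
$V/\iota$ by an involution is modified into a surface with eight components, which is
placed on the boundary of the moduli space of complete intersections and deformed to
a $40$-nodal surface. The nodes are shown to be even, the double covers are shown to
degenerate to $V$, and a count of moduli concludes the proof. Rito, Roulleau and Sarti
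\cite{RRS} obtain $Y$ as a quadric section of the Igusa quartic. They use computer
algebra, and rely on \cite{CMR} to recognize the double covers as Schoen surfaces.

We work instead with the Kuranishi family of $V$ itself. The involution $\iota$ acts
as $+1$ on $\operatorname{Ext}^1(\Omega^1_V,\Ocal_V)$, so it extends to all small
deformations of $V$. It acts as $-1$ on $\operatorname{Ext}^2(\Omega^1_V,\Ocal_V)$, so
these deformations are unobstructed. A smooth fibre $S$ thus comes with an involution,
which has $40$ fixed points, and the nodes of $Y=S/\iota$ are even by construction.
The Lefschetz formula shows that the canonical map factors through $Y$,
semicontinuity bounds its degree by $2$, and Castelnuovo's argument gives the
equations of $Y$. No result of \cite{Schoen}, \cite{CMR} or \cite{RRS} is assumed.

Several ingredients are borrowed, although they are proved again here. The cohomology
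of $\Theta_V$ was computed in \cite[\S 2]{Schoen}. The involution of $V$, its fixed
points, and the twisted dualizing sheaf with its five sections (Lemma \ref{lem:limit})
come from \cite{CMR}. Beauville \cite{Beauville2}, taking the theorem as known, applied
the Lefschetz formula to the involution of $S$ in order to study \'etale double covers.
Lemma \ref{lem:parity} is standard equivariant deformation theory (compare
\cite[\S 4]{Catanese}), and Lemma \ref{lem:castelnuovo} is a classical case of the
theory of surfaces with $K^2=3p_g-7$ (see \cite{AK}). What appears to be new is the
use of the signs in Lemma \ref{lem:signs}, and the direct proof to which they lead.

Section \ref{sec:prelim} collects the general facts that we need. Schoen surfaces are
constructed, together with their involution, in \S\ref{sec:Schoen}, and the theorem is
proved in \S\ref{sec:canonical}.

\subsection*{Notation}
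We work over $\CC$, and families are complex analytic unless otherwise stated. For a
Gorenstein surface $X$ we write $\omega_X=\Ocal_X(K_X)$ for the dualizing sheaf,
$\Theta_X$ for the tangent sheaf, and $p_g(X)=h^0(\omega_X)$, $q(X)=h^1(\Ocal_X)$,
$\chi(X)=\chi(\Ocal_X)$. A \emph{node} is an $A_1$ singularity. A set of nodes is
\emph{even} if the sum of the corresponding $(-2)$-curves is divisible by $2$ in the
Picard group of the minimal resolution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two surfaces glued along a curve}\label{ssec:nc}
Let $V=V_1\cup V_2$ be a projective surface formed by two smooth surfaces crossing
normally along a smooth curve $C$. Near a point of $C$ it is given by $xy=0$ in
$\CC^3$, with $V_1=\{y=0\}$ and $V_2=\{x=0\}$. One has
$\omega_V|_{V_i}\cong\omega_{V_i}(C)$, and every line bundle $L$ on $V$ sits in an
exact sequence
\begin{equation}\label{eq:MV}
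0\to L\to L|_{V_1}\oplus L|_{V_2}\to L|_C\to 0 .
\end{equation}
The sheaf $\Theta_V$ is locally generated by $x\partial_x$, $y\partial_y$,
$\partial_z$. Restricting vector fields to $V_2$ therefore gives an exact sequence
\begin{equation}\label{eq:theta}
0\to\Theta_{V_1}(-C)\to\Theta_V\to\Theta_{V_2}(-\log C)\to 0,
\end{equation}
whose last term is the kernel of the surjection $\Theta_{V_2}\to N_{C|V_2}$.

Put $T^i=\operatorname{Ext}^i(\Omega^1_V,\Ocal_V)$ and
$\Tcal^i=\mathcal Ext^i(\Omega^1_V,\Ocal_V)$. Then $T^0=H^0(\Theta_V)$, the sheaves
$\Tcal^i$ vanish for $i\ge 2$, and there is a natural isomorphism
$\Tcal^1\cong N_{C|V_1}\otimes N_{C|V_2}$ (see \cite[\S 2]{Friedman}). The spectral
sequence for $\operatorname{Ext}$ yields the exact sequence
\begin{equation}\label{eq:ltg}
0\to H^1(\Theta_V)\to T^1\to H^0(\Tcal^1)\to H^2(\Theta_V)\to T^2\to H^1(\Tcal^1).
\end{equation}
A first order deformation with local equation $xy=\varepsilon g(x,y,z)$ is sent to the
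section of $\Tcal^1$ locally represented by $g(0,0,z)$.

\subsection{Deformations and involutions}\label{ssec:def}
We use the following foundational results, for $V$ as above.
\begin{itemize}
\item[(D1)] There is a semiuniversal deformation $f:\Xcal\to(B,0)$ of $V$, its
\emph{Kuranishi family}, and $T_0B=T^1$ \cite{Douady,Grauert}. For $b$ near $0$,
every small deformation of $X_b=f^{-1}(b)$ is induced from $f$ (\emph{openness of
versality}, \cite{Bingener}).
\item[(D2)] If $T^0=0$, then $f$ is universal: every deformation of $V$ over a germ is
a pull-back of $f$, and both the classifying map and the isomorphism with the
pull-back are unique. (Uniqueness is checked over Artin rings, for which see
\cite[\S 2.6]{Sernesi}.)
\item[(D3)] A deformation of $V$ over a local Artin $\CC$-algebra $\Lambda$ and a small
extension $\Lambda'\to\Lambda$ with kernel $\CC$ determine a class in $T^2$, which
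vanishes if and only if the deformation lifts to $\Lambda'$. This class is canonical,
i.e.\ compatible with isomorphisms of $\Lambda$-schemes \cite[\S 4]{Vistoli}. If all
these classes vanish, then $B$ is smooth.
\end{itemize}

\begin{lem}\label{lem:parity}
Suppose that $T^0=0$, and that an involution $\iota$ of $V$ acts as $+1$ on $T^1$ and
as $-1$ on $T^2$. Then $\iota$ extends to an involution of $\Xcal$ over $B$, and $B$ is
smooth.
\end{lem}

\begin{proof}
By (D2) there are unique maps of germs $\tilde\iota:\Xcal\to\Xcal$ and $\sigma:B\to B$
which form a cartesian square with $f$ and satisfy $\tilde\iota|_V=\iota$. By
uniqueness, both have square equal to the identity. The differential of $\sigma$ at
$0$ is the action of $\iota$ on $T^1$, which is trivial. So if $u_1,\dots,u_n$ generate
the maximal ideal of $\Ocal_{B,0}$, the invariant functions $u_i+\sigma^*u_i$ generate
it too. Hence $\sigma=\mathrm{id}$, which is the first assertion.

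Every deformation of $V$ over an Artin algebra $\Lambda$ is a pull-back of $f$, and so
has a $\Lambda$-automorphism extending $\iota$. By (D3) its obstruction classes are
$\iota$-invariant elements of $T^2$, and therefore vanish.
\end{proof}

\subsection{Canonical surfaces of degree eight}

\begin{lem}\label{lem:castelnuovo}
Let $Y$ be an irreducible projective surface with at most nodes, with $K_Y$ ample and
$p_g=5$, $\chi=6$, $K^2=8$. Suppose that $|K_Y|$ has no base points and maps $Y$
birationally onto its image. Then it embeds $Y$ in $\PP^4$ as the complete intersection
of a quadric and a quartic.
\end{lem}

\begin{proof}
Let $R=\bigoplus_{m\ge0}H^0(mK_Y)$, so that $Y=\operatorname{Proj}R$. The plurigenus
formula \cite[VII.5]{BHPV} gives $\dim R_m=6+4m(m-1)$ for $m\ge2$, so the Hilbert
function of $R$ is $1,5,14,30,54,\dots$. Choose a general basis $x_0,\dots,x_4$ of $R_1$.
The curve $\Gamma=\{x_0=0\}\subset Y$ is smooth and irreducible, and $R/(x_0)$ is a
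subring of the domain $\bigoplus_m H^0(\Gamma,mK_Y|_\Gamma)$. Thus $x_0,x_1$ is a
regular sequence, and $\bar R=R/(x_0,x_1)$ has Hilbert function $1,3,5,7,8,8,\dots$,
that is,
\[
\dim\bar R_m=\min(2m+1,8).
\]

The plane $x_0=x_1=0$ meets the image of $Y$ in a set $Z$ of eight points. No three of
them are collinear, by the general position theorem \cite[III.1]{ACGH} applied to the
image of $\Gamma$, an irreducible nondegenerate curve in $\PP^3$. Using unions of lines,
one sees that $Z$ imposes at least $\min(2m+1,8)$ conditions on forms of degree $m$.
The kernel of $\CC[x_2,x_3,x_4]\to\bar R$ is contained in the ideal $I_Z$ of $Z$.
Comparing dimensions, we find that this map is surjective with kernel $I_Z$. In
particular $x_0,\dots,x_4$ generate $R$.

Since $\dim\bar R_2=5$, the set $Z$ lies on a conic, which is smooth because no three
points of $Z$ are collinear. Any eight points of a smooth conic are cut out on it by a
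quartic. These two coprime elements of $I_Z$ lift to coprime forms
$F_2,F_4\in\CC[x_0,\dots,x_4]$ which vanish in $R$. The surjection
$\CC[x_0,\dots,x_4]/(F_2,F_4)\to R$ is an isomorphism, because both sides have Hilbert
series $(1+2u+2u^2+2u^3+u^4)/(1-u)^3$.
\end{proof}

\section{Schoen surfaces and their involution}\label{sec:Schoen}

Let $C$ be any smooth curve of genus $2$, with hyperelliptic involution $j$. Embed it in
$A=J(C)$ using a Weierstrass point as base point, so that $-1_A$ restricts to $j$. Let
$V$ be obtained by gluing $V_1=A$ to $V_2=C\times C$, with $C\subset A$ identified with
the diagonal. It is projective, being the union of $C\times C$ and of the diagonal in
$A\times A$.

The involutions $-1_A$ and $j\times j$ glue to an involution $\iota$ of $V$. They have
$16$ and $36$ fixed points respectively, at each of which the differential is $-1$. In
both cases six of these points lie on $C$. So $\iota$ has six fixed points on $C$, and
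$10+30=40$ in the smooth locus of $V$.

By adjunction $N_{C|V_1}\cong\omega_C$, whereas $N_{C|V_2}\cong\Theta_C$. Hence
$\Tcal^1\cong\Ocal_C$. This isomorphism is equivariant, because $-1_A$ preserves the
$2$-form of $A$. Varying $C$ gives locally trivial deformations of $V$, with
Kodaira--Spencer map $\kappa:H^1(\Theta_C)\to H^1(\Theta_V)\subset T^1$.

\begin{lem}\label{lem:signs}
One has $T^0=0$, and $\iota$ acts as $+1$ on $T^1$ and as $-1$ on $T^2$. Moreover the
sequence
\begin{equation}\label{eq:T1}
0\to H^1(\Theta_C)\xrightarrow{\ \kappa\ }T^1\to H^0(\Tcal^1)\to0
\end{equation}
is exact, so that $\dim T^1=4$.
\end{lem}

\begin{proof}
The involution $j$ acts as $-1$ on $H^0(\omega_C)$, and so as $+1$ on
$H^0(\omega_C^{\otimes2})=\operatorname{Sym}^2H^0(\omega_C)$. By duality it acts as $-1$
on $H^1(\Ocal_C)$ and as $+1$ on $H^1(\Theta_C)$. We examine the two ends of
\eqref{eq:theta}.

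As $\Theta_A$ is trivial and $C$ is ample, $H^i(\Theta_A(-C))=0$ for $i=0,1$. As
$h^0(\Ocal_A(C))=1$, the dual of $H^2(\Theta_A(-C))$ is
\[
H^0(\Omega^1_A\otimes\omega_A(C))=H^0(\Omega^1_A)\otimes H^0(\omega_A),
\]
on which $\iota$ acts as $-1$.

On $V_2$, the K\"unneth formula gives $H^0(\Theta_{V_2})=0$ and
\[
H^1(\Theta_{V_2})=H^1(\Theta_C)^{\oplus2},\qquad
H^2(\Theta_{V_2})=\big(H^1(\Theta_C)\otimes H^1(\Ocal_C)\big)^{\oplus2},
\]
with $\iota$ acting as $+1$ and as $-1$ respectively. The sheaf
$N_{C|V_2}\cong\Theta_C$ has cohomology only in degree $1$, and the map
$H^1(\Theta_{V_2})\to H^1(N_{C|V_2})$ is the surjection $(a,a')\mapsto a-a'$. Therefore
$\Theta_{V_2}(-\log C)$ has no sections, its $H^1$ is the diagonal of
$H^1(\Theta_C)^{\oplus 2}$, and its $H^2$ is $H^2(\Theta_{V_2})$.

Now \eqref{eq:theta} shows that $T^0=0$, that $\iota$ acts as $-1$ on $H^2(\Theta_V)$,
and that $H^1(\Theta_V)$ injects into the diagonal of $H^1(\Theta_C)^{\oplus2}$. This
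injection sends $\kappa(a)$ to $(a,a)$. Hence $\kappa$ is an isomorphism onto
$H^1(\Theta_V)$, and $\iota$ acts as $+1$ on this space.

Finally, $\iota$ acts as $+1$ on $H^0(\Tcal^1)=H^0(\Ocal_C)$ and as $-1$ on
$H^1(\Tcal^1)=H^1(\Ocal_C)$. The equivariant map $H^0(\Tcal^1)\to H^2(\Theta_V)$ must
then be zero, and the remaining assertions follow from \eqref{eq:ltg}.
\end{proof}

By Lemmas \ref{lem:parity} and \ref{lem:signs}, the Kuranishi family $f:\Xcal\to B$ of
$V$ has a smooth base of dimension $4$, and $\iota$ extends to an involution of $\Xcal$
over $B$, again denoted by $\iota$. Carry out the construction of $V$ in the Kuranishi
family $\Ccal\to B_0$ of $C$. Since $\kappa$ is injective, the classifying map
identifies $B_0$ with a smooth hypersurface of $B$. We take $B$ to be a polydisc with
coordinates $(s,t)=(s_1,s_2,s_3,t)$ such that $B_0=\{t=0\}$, and we shrink it whenever
convenient. Put $B^*=B\setminus B_0$. As a complex space, $f^{-1}(B_0)$ is the union of
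$\Vcal_1=J(\Ccal/B_0)$ and $\Vcal_2=\Ccal\times_{B_0}\Ccal$, glued along $\Ccal$.

\begin{prop}\label{prop:family}
The total space $\Xcal$ is smooth. For $b\in B^*$, the fibre $X_b$ is a smooth connected
surface on which $\iota$ has exactly $40$ fixed points.
\end{prop}

\begin{proof}
The map $f$ is a submersion at the points of $V\setminus C$. Near $p\in C$, the space
$\Xcal$ is a hypersurface $xy=g(x,y,z,s,t)$ in $\CC^3\times B$, where $g$ vanishes for
$s=t=0$. By \eqref{eq:T1}, the image of $\partial_t$ in $H^0(\Tcal^1)=H^0(\Ocal_C)$ is
nonzero, so it vanishes nowhere. Thus $\partial_tg(p)\neq0$ and $\Xcal$ is smooth at $p$.

It follows that $\Vcal_1$ and $\Vcal_2$ are smooth divisors in a manifold, that they
meet transversally along $\Ccal$, and that their sum is the divisor of $t$. We can
therefore choose new local equations $y$ of $\Vcal_1$ and $x$ of $\Vcal_2$ with $t=xy$.
Then $(x,y,z,s)$ are coordinates on $\Xcal$ at $p$, and $f=(s,xy)$ is a submersion
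wherever $t\ne0$. As $f$ is proper, the fibres over $B^*$ are smooth for $B$ small. They
are connected because $h^0(\Ocal_V)=1$.

By properness again, it suffices to count fixed points near the $46$ fixed points of
$V$. Near each of the $40$ lying off $C$, we can choose anti-invariant fibre coordinates,
so that $\iota(v,w,b)=(-v,-w,b)$. This gives one fixed point in each fibre. Near one of
the six fixed points $p\in C$, we have $\iota^*x=ux$ with $u$ a unit, since $\iota$
preserves $\Vcal_2$. Moreover $u(p)=-1$, since $\iota$ acts as $-1$ on $T_pV_1$. A fixed
point close to $p$ thus has $x=0$, hence $t=0$, and does not lie over $B^*$.
\end{proof}

Every smoothing of $V$ is induced from $f$, so the $X_b$ with $b\in B^*$ are the surfaces
of \cite{Schoen}. Lemma \ref{lem:degree} below shows that their canonical class is ample.
By openness of versality, the image of $B^*$ in the moduli space of surfaces of general
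type is open in the Euclidean topology. Since $B^*$ is a connected manifold, the Zariski
closure $\mathfrak S$ of this image is an irreducible component of the moduli space, and
does not change when $B$ is shrunk. It does not depend on $C$ either, by openness of
versality along $B_0$ and the connectedness of the moduli space of curves. A
\emph{Schoen surface} is a surface parametrized by $\mathfrak S$, and the word
\emph{general} refers to a dense Zariski open subset of $\mathfrak S$.

\section{The canonical map of Schoen surfaces}\label{sec:canonical}

\begin{thm}\label{thm:canonical}
For a general Schoen surface $S$, the system $|K_S|$ defines a finite morphism of
degree $2$ onto a complete intersection $Y$ of a quadric and a quartic in $\PP^4$.
The surface $Y$ is canonically embedded, with $p_g=5$, $\chi=6$, $K^2=8$. Its
singularities form an even set of $40$ nodes, and $S\to Y$ is branched exactly at
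these points.
\end{thm}

We first prove this for all $S=X_b$ with $b\in B^*$ and $B$ small. Following \cite{CMR},
consider the line bundles
\[
\Lcal=\omega_{\Xcal/B}(\Vcal_2),\qquad L=\Lcal|_V .
\]
For $b\in B^*$ we have $\Lcal|_{X_b}\cong\omega_{X_b}$. The divisor $\Vcal_2$ cuts out $C$
on $V_1$, and is linearly equivalent to $-\Vcal_1$, which cuts out $-C$ on $V_2$. Hence
\[
L|_{V_1}\cong\Ocal_A(2C),\qquad L|_{V_2}\cong\omega_{V_2},\qquad
L|_C\cong\omega_C^{\otimes2}.
\]

\begin{lem}\label{lem:limit}
One has $h^0(L)=5$. The system $|L|$ has no base points and defines a finite morphism
$V\to\PP^4$, whose fibre over some point $P$ consists of two reduced points.
\end{lem}

\begin{proof}
The spaces $H^0(\Ocal_A(2C))$ and $H^0(\omega_{V_2})=H^0(\omega_C)^{\otimes2}$ have
dimension $4$. Both restrict onto the $3$-dimensional space
$H^0(\omega_C^{\otimes2})$: the first because $H^1(\Ocal_A(C))=0$, the second because
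restriction is the multiplication map. By \eqref{eq:MV}, $h^0(L)=4+4-3=5$ and every
section of $L|_{V_i}$ extends to $V$.

So $|L|$ induces the complete linear system on each component. On $V_1$ this gives the
quotient map $A\to A/{\pm1}$, followed by the embedding of $A/{\pm1}$ as a Kummer quartic
\cite[Theorem 4.8.1]{BL}. On $V_2$ it gives the finite map $C\times C\to\PP^1\times\PP^1$
onto a quadric. Take for $P$ a smooth point of the quartic which is not on the quadric.
\end{proof}

For $S=X_b$ with $b\in B^*$, let $\pi:S\to Y=S/\iota$ be the quotient map. By Proposition
\ref{prop:family}, the singularities of $Y$ are $40$ nodes, and $\pi$ is branched exactly
there. In particular $K_S=\pi^*K_Y$.

\begin{lem}\label{lem:invariants}
One has $\chi(S)=2$, $K_S^2=16$, $\chi(Y)=6$, $K_Y^2=8$ and $p_g(S)=p_g(Y)=5$.
\end{lem}

\begin{proof}
Euler characteristics and intersection numbers are constant in flat families. Using
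\eqref{eq:MV} we get
\[
\chi(S)=\chi(A)+\chi(V_2)-\chi(\Ocal_C)=0+1+1=2,\qquad
K_S^2=L^2=(2C)^2+K_{V_2}^2=8+8,
\]
and so $K_Y^2=8$. The holomorphic Lefschetz formula \cite{AB} reads
\[
\sum_i(-1)^i\operatorname{tr}\big(\iota\mid H^i(\Ocal_S)\big)
=\sum_{\iota(p)=p}\frac1{\det(1-d\iota_p)}=\frac{40}{4}=10 .
\]
Since $H^i(\Ocal_Y)$ is the invariant part of $H^i(\Ocal_S)$, we obtain
$\chi(Y)=(2+10)/2=6$. Together with semicontinuity, this gives
\[
5\le 5+q(Y)=p_g(Y)\le p_g(S)=h^0(\Lcal|_{X_b})\le h^0(L)=5.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:degree}
The system $|K_S|$ has no base points, and defines a finite morphism of degree at most
$2$ onto its image. In particular $K_S$ is ample.
\end{lem}

\begin{proof}
The upper semicontinuous function $b\mapsto h^0(\Lcal|_{X_b})$ equals $5$ at $0$ and on
the dense set $B^*$, so it is constant near $0$. By Grauert's base change theorem
\cite[I.8]{BHPV}, a basis of $H^0(L)$ extends to five sections of $\Lcal$ which restrict
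to a basis on every fibre. By Lemma \ref{lem:limit} and the properness of $f$, for $B$
small they have no common zero and define a finite morphism
\[
\Phi:\Xcal\to\PP^4\times B
\]
over $B$. Its restriction to $X_b$, for $b\in B^*$, is the canonical map.

The length of a fibre of $\Phi$ is the dimension of the corresponding fibre of the
coherent sheaf $\Phi_*\Ocal_\Xcal$, so it is upper semicontinuous. It is therefore at
most $2$ over an open neighbourhood $U$ of $(P,0)$. As $f$ is open, $\Phi^{-1}(U)$ meets
$X_b$ for all $b$ near $0$. For such $b\in B^*$, the points of a nonempty Euclidean open
subset of the irreducible surface $\Phi(X_b)$ have at most two preimages. This bounds
the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Let $S=X_b$ with $b\in B^*$. By Lemma \ref{lem:invariants}, $H^0(K_S)=\pi^*H^0(K_Y)$, so
the canonical map of $S$ is $\psi\circ\pi$, where $\psi$ is the canonical map of $Y$.
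Since $\pi$ has degree $2$, Lemma \ref{lem:degree} shows that $|K_Y|$ has no base points
and that $\psi$ is finite and birational onto its image. In particular $K_Y$ is ample.
By Lemma \ref{lem:castelnuovo}, $\psi$ embeds $Y$ as the complete intersection of a
quadric and a quartic. The blow-up of $S$ at the $40$ fixed points is a double cover of
the minimal resolution of $Y$, branched along the sum of the $40$ exceptional curves.
Hence the nodes are even.

The conclusion of the theorem thus holds on the image of $B^*$, which is Zariski dense in
$\mathfrak S$. In an algebraic family of surfaces, it is a constructible condition that
the canonical system define a finite morphism of degree $2$ onto a $40$-nodal complete
intersection of type $(2,4)$, branched exactly at the nodes. The other assertions are
consequences of this condition. A dense constructible subset of $\mathfrak S$ contains a
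dense Zariski open subset, and the theorem follows.
\end{proof}

\begin{rem}
The number of moduli was not needed above, but the same method gives it. Let $S=X_b$ with
$b\in B^*$. Then $\chi(\Theta_S)=2K_S^2-10\chi(S)=12$, and the Lefschetz number of
$\iota$ on $\Theta_S$ is $40\cdot(-2)/4=-20$. The invariant part of
$H^\bullet(\Theta_S)$ thus has Euler characteristic $-4$, so $h^1(\Theta_S)\ge4$. This is
the counterpart of the parameter count $44-40=4$ in \cite{CMR}. By openness of versality
the Kodaira--Spencer map $T_bB\to H^1(\Theta_S)$ is surjective, hence bijective. So the
Kuranishi space of $S$ is smooth of dimension $4$, as Schoen proved.
\end{rem}

\end{document}
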